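# FRAGILE CHAOS IN HIGHLY CONNECTED DILUTED NETWORKS OF NONMONOTONIC NEURONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flow equations of a diluted network of nonmonotonic neurons are analyzed rigorously at large connectivity $K$. Throughout the range considered the map has a horseshoe. Nevertheless, outside a fraction $O(\log\log K/\log K)$ of the thresholds, a single stable cycle attracts almost every state of positive overlap. We give formulas for the positions and periods of these windows and show that they contain spine loci. Every gap between consecutive windows contains a quadratic homoclinic tangency, a set of positive measure with strange attractors, and parameters with infinitely many stable cycles. The cycles and the strange attractors persist in the exact equations at finite connectivity. Finally we consider damage spreading. For every three-state transfer function, the two-replica equation contracts the logarithm of the distance by a universal factor smaller than $0.95$. In the present model the distance therefore becomes a positive continuous function of the macroscopic state.

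## 1. Introduction

Chaos in recurrent neural networks has been studied extensively since the work of Sompolinsky, Crisanti and Sommers [1]. Strongly diluted networks are a convenient setting, because their order parameters obey closed equations [2]. When the transfer function is nonmonotonic, these parameters can themselves move chaotically [3,4].

Caroppo, Mannarelli, Nardulli and Stramaglia [5] examined such a network, whose overlap and activity obey a planar map. Their computations at $K=10$ showed near tangencies between the invariant manifolds of a fixed point, and they argued that exact tangencies should exist. They observed periodicity windows around spine loci, as predicted by the fragility conjecture of Barreto et al. [6]. They also found numerically that damage spreads and follows the macroscopic motion. Related models behave similarly [7,8]. To our knowledge, the evidence for macroscopic chaos in these models has remained numerical, and the share of parameter space taken by the windows has not been determined.

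Several later results bear on the problem. Strange attractors have been constructed for return maps near forced homoclinic and heteroclinic loops [9]. The return map found below resembles these, but it has an almost flat top, a feature known to favour stable cycles in one dimension [10]. At the microscopic level, networks of discrete neurons are known to be infinitely unstable to small damage [11]. The slope of the correlation map at its fixed point has been studied for quantized activations [12].

In this paper we show that chaos is fragile in the sense of measure. As the connectivity grows, explicit windows fill a fraction of the parameter range that tends to one, and in them almost every orbit is asymptotically periodic. Density of windows alone would not imply this. We also prove that the tangencies anticipated in [5] occur in every gap. They yield strange attractors and infinitely many coexisting cycles, also without the Gaussian approximation. For damage spreading we obtain a global contraction estimate, valid at every connectivity and along every macroscopic trajectory.

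Section 2 defines the model and treats the macroscopic dynamics. Section 3 deals with two replicas, and Section 4 contains the conclusions.

## 2. The model: analysis of the flow equations at large connectivity

Each of $N$ neurons $s_i\in\{-1,0,1\}$ has $K$ random inputs. The synapses $J_{ij}=\pm1$ are independent, with mean $J_0\in(0,1)$. The neurons are updated in parallel by $s_i(t+1)=F_\theta(h_i(t))$, where $h_i=\sum_jJ_{ij}s_j$. Here $F_\theta(h)=\mathrm{sign}(h)$ for $|h|<\theta$, and $F_\theta(h)=0$ otherwise.

Let $m=\langle s\rangle$ and $Q=\langle s^2\rangle$. The flow equations of [4,5] take $h$ Gaussian, with mean $\mu=KJ_0m$ and variance $\sigma=K(Q-J_0^2m^2)$. Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and put $E=2\Phi-1$. Define

$$\varepsilon=\frac1{J_0\sqrt K},\qquad \tau=\frac{\theta}{KJ_0},\qquad a=J_0^2,$$

$$s=\varepsilon\sqrt{Q-am^2},\qquad u=\frac ms,\qquad w=\frac\tau s,\qquad v=u-w .$$

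The flow equations are then the map $T:(m,Q)\mapsto(m',Q')$ of the triangle $\Omega=\{|m|<Q<1\}$ given by

$$m'=2\Phi(u)-\Phi(u-w)-\Phi(u+w),\qquad Q'=\Phi(u+w)-\Phi(u-w).\tag{1}$$

We also allow $a=0$, which is the limit $K\to\infty$ at fixed $\varepsilon$ and $\tau$.

**Lemma 1.** *For all $\varepsilon,\tau>0$ and $0\le a<1$, $T$ is an analytic diffeomorphism onto its image. One has $Q'-m'^2\ge c_0>0$ on $\Omega$. The set $\Sigma=\overline{T^2\Omega}$ is a compact forward invariant subset of $\Omega$.*

*Proof.* The image is equivalent to the pair of probabilities $p_\pm=(Q'\pm m')/2$ that a Gaussian of mean $m$ and variance $s^2$ gives to $(0,\tau)$ and $(-\tau,0)$. The difference of two distinct Gaussian densities has the sign of a nonzero polynomial of degree at most two. If it has integral zero on both intervals, it changes sign in each. It then has constant sign outside them, which contradicts its total integral being zero. So $T$ is injective. The same argument, applied to a directional derivative of the density, shows that $DT$ is invertible.

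Since $|u|\le u_{\max}=1/(\varepsilon\sqrt{1-a})$ and $w\ge\tau/\varepsilon$, both $p_\pm$ are bounded below. So is $Q'-m'^2\ge4p_+p_-$. After one step $w$ is therefore bounded above, and after two steps $1-Q$ is bounded below. ∎

Fix $0<\tau_1<\tau_2<1$ and $\bar a<1$. A *scan* is a family of maps indexed by $\tau\in[\tau_1,\tau_2]$, with $a\le\bar a$, of one of two kinds:

- only $\theta$ varies, so that $\varepsilon$ and $a$ are constant;
- only $J_0$ varies, so that $\varepsilon/\tau$ and $a\tau^2$ are constant.

Positive constants $c,C$ depend only on $\tau_1,\tau_2,\bar a$. We write $f\asymp g$ for $c\le f/g\le C$, so the signs agree. Put $L=\log(1/\varepsilon)$, $\lambda=\sqrt{2/\pi}/\varepsilon$, and

$$x_n=\frac{\lambda^{n-1}}{\varepsilon}\,\Phi\Big(-\frac{1-\tau}{\varepsilon\sqrt{1-a}}\Big)^{1/2},\qquad X_n=E(x_n),\qquad W_n=\Big\{\tau:\ \varepsilon L^2\le X_n\le\frac{3\tau}4\Big\}.\tag{2}$$

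We call a homoclinic tangency *generic* if it is quadratic and splits with nonzero speed as the parameter varies. A *strange attractor* is a compact invariant set whose basin has nonempty interior and which contains a dense orbit with a positive Lyapunov exponent.

**Theorem 1.** *There is $\varepsilon_0>0$ such that every scan with $\varepsilon\le\varepsilon_0$ has the following properties.*

*(a) The nonempty $W_n$ are disjoint intervals, and their number is $\asymp1/(\varepsilon^2L)$. The complement of their union has measure $O(\log L/L)$.*

*(b) For every $\tau$ there is a saddle fixed point F, with $m,Q=\tau+O(\varepsilon)$, which has a transverse homoclinic point. Hence $T$ has a horseshoe.*

*(c) Every gap between consecutive windows contains a generic homoclinic tangency of F. It contains a set of positive measure on which $T$ has a strange attractor. It also contains intervals in which a residual set of parameters gives infinitely many attracting cycles.*

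*(d) For $\tau\in W_n$, one attracting cycle attracts Lebesgue almost every point of $\Omega$ with $m>0$. Its minimal period is*

$$n+2=\frac{(1-\tau)^2}{4(1-a)\varepsilon^2\log\lambda}+O(1)=\frac{(KJ_0-\theta)^2}{2K(1-J_0^2)\log(2KJ_0^2/\pi)}+O(1).\tag{3}$$

*Every window not cut by an end of the scan contains a spine point, where the Jacobian matrix $M$ of this cycle has $\mathrm{tr}\,M=0$.*

At fixed $J_0$ the bound in (a) is $O(\log\log K/\log K)$. The half $m<0$ follows by symmetry, so we take $m>0$ in the proof.

We use three known results.

1. A transverse homoclinic point implies a horseshoe [13].
2. Let a smooth family of surface diffeomorphisms have a generic tangency of a saddle with $|\det|<1$. Arbitrarily near that parameter there are intervals in which a residual set of parameters gives infinitely many attracting cycles [14].
3. Under the same hypothesis, every neighbourhood of that parameter contains a set of positive measure with strange attractors [15]. This rests on the convergence of rescaled return maps to the quadratic family, which needs no nonresonance condition [16].

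The mechanism is as follows. Near the corner $(1,1)$ almost all fields exceed the threshold, so the activity collapses in one step. It recovers at the next step, with an exponentially small overlap. The overlap then grows by a factor $\lambda$ per step. For most parameters it lands on a plateau that is mapped back to the corner.

**Shape of the map.** For small $\varepsilon$ we have $w\ge\tau/\varepsilon$, $u\le w/\tau_1$, $Q-am^2\asymp Q$ and $1/Q\le w^2$. A quantity is *negligible* if it is $O(e^{-c/\varepsilon^2})$ together with its first two derivatives, including those in $\tau$. The symbol $\eta$ denotes any function of $(u,w)$ that is $O(e^{-w^2/5})$ together with its first two derivatives.

**Lemma 2.** *One has*

$$m'=E(u)(1+\eta),\qquad Q'=1+\eta\qquad\text{if }u\le w/4,\tag{4}$$

$$m'=\Phi(-v)(1+\eta),\qquad Q'=\Phi(-v)(1+\eta)\qquad\text{if }v\ge-w/4.\tag{5}$$

*Proof.* In the first case $1-Q'=\Phi(u-w)+\Phi(-u-w)$ and

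$$\frac{m'}{E(u)}-1=-\frac{\int_{-1}^1\phi(w+ut)\,dt}{\int_{-1}^1\phi(ut)\,dt}.$$

The denominator is at least $c/(1+u)$. Both errors are therefore bounded by a power of $w$ times $e^{-9w^2/32}$.

In the second case $m'=\Phi(-v)-2\Phi(-u)+\Phi(-u-w)$ and $Q'=\Phi(-v)-\Phi(-u-w)$. Moreover

$$\Phi(-u)=\int_v^\infty\phi(x)e^{-xw-w^2/2}dx\le e^{-w^2/4}\Phi(-v).$$

In both cases differentiation costs only powers of $w$. ∎

Divide the half triangle into the disjoint regions

$$U=\{u\le L\},\qquad P=\{u>L,\ v<-L\},\qquad V=\{v\ge-L\}.$$

Put $\xi=u$ on $U$ and $\xi=v$ on $V$. Let $B=\{z\in\Omega:1-m<\delta\varepsilon^2\}$, where the small constant $\delta$ is fixed below. By (1),

$$1-m'\le2\Phi(-u)+\Phi(v).\tag{6}$$

Since $3\Phi(-L)<\delta\varepsilon^2$ for small $\varepsilon$, the plateau $P$ is mapped into $B$.

**Lemma 3.** *On $U\cup V$ one has $|\det DT|\le Ce^{-c/\varepsilon^2}$, and $DT$ maps the cone $|dQ|\le\frac32|dm|$ strictly into itself. For vectors in this cone,*

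$$d\xi\asymp dm/s,\qquad |dm'|\asymp\phi(\xi)|d\xi|.\tag{7}$$

*Proof.* Differentiation gives

$$du=\frac{Q\,dm-\frac12m\,dQ}{s(Q-am^2)},\qquad dv=\frac{(Q-a\tau m)\,dm-\frac12(m-\tau)\,dQ}{s(Q-am^2)}.\tag{8}$$

On $U$ the first relation in (7) follows from $m\le Q$. On $V$ we have $Q-a\tau m\asymp1$. There either $0\le m-\tau\le Q-a\tau m$ or $|m-\tau|\le\varepsilon L$, and the relation follows in both cases.

Also $|dw|\le Cw|dm|/Q\le Cw^2|d\xi|$. Differentiate (4) and (5), using $\phi(u)\ge\phi(L)$ on $U$ and $\Phi(-v)/\phi(v)\le Ce^{L^2/2}$ on $V$. Up to exponentially small relative errors, $(dm',dQ')$ equals $2\phi(u)\,du\,(1,0)$ on $U$ and $-\phi(v)\,dv\,(1,1)$ on $V$. This proves cone invariance and the second relation.

Finally, $Q'-1$ on $U$ and $Q'-m'$ on $V$ are of type $\eta$, while the entries of $\partial(u,w)/\partial(m,Q)$ are $O(w^3)$. This bounds the determinant. ∎

**The excursion from the corner.** Near $(1,1)$ we use the coordinates $\alpha=(Q-m)/2$ and $\beta=1-Q$. For $z\in\bar B$ put

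$$x_n(z)=\lambda^{n-1}\varepsilon^{-1}\Phi(-v(z))^{1/2},$$

so that $x_n=x_n(1,1)$.

On $\bar B$ we have $v\asymp1/\varepsilon$, and the second derivatives of $v$ are $O(1/\varepsilon)$. By (8), $\partial_\alpha v$ and $\partial_\beta v$ are $\asymp-1/\varepsilon$. The same holds for $\partial_\tau v$. In a $\theta$ scan it equals $-1/s$. In a $J_0$ scan, write $v=(\tau/\varepsilon)(m/\tau-1)(Q-am^2)^{-1/2}$. The first factor is constant, the second has derivative $\asymp-1$, and the third is nonincreasing with bounded derivative.

We only need those $n$ for which $x_n\le L^3$ somewhere in the scan. For them $n=O(1/(\varepsilon^2L))$, so the $\tau$ derivatives of $n\log\lambda$ are $o(\varepsilon^{-2})$. The function $\log\Phi(-v)$ has first derivative $\asymp-v$ and bounded second derivative. Therefore

$$\partial_\alpha\log x_n(z),\ \ \partial_\beta\log x_n(z),\ \ \partial_\tau\log x_n(z)\ \asymp\ \varepsilon^{-2},\tag{9}$$

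and the second derivatives are $O(\varepsilon^{-2})$. Fix $\delta$ so that $0.95\le x_n(z)/x_n\le1.05$ on $\bar B$.

Write $f=O_*(\rho)$ if the derivatives of $f$ of order $j=0,1,2$ in $(\alpha,\beta,\tau)$ are $O(\rho\varepsilon^{-2j})$. A subscript $k$ on $m,Q,u,w$ refers to the point $T^kz$.

**Lemma 4.** *Fix $C_1>0$. If $z\in\bar B$ and $x_n(z)\le C_1$, then $1-Q_{n+1}$ is negligible and*

$$\log m_{n+1}=\log E(x_n(z))+O_*(\varepsilon^2).\tag{10}$$

*In particular, the three first derivatives of $\log m_{n+1}$ are $\asymp\varepsilon^{-2}$, and its second derivatives are $O(\varepsilon^{-4})$.*

*Proof.* By (5), $m_1$ and $Q_1$ equal $\Phi(-v(z))$ up to negligible relative errors, and $\Phi(-v(z))$ is itself negligible. So $\log u_1-\log x_1(z)$ is negligible.

Suppose that $k<n$ and that $\log u_j-\log x_j(z)=O_*(1)$, with constant one, for all $j\le k$. Then $u_k=O(\varepsilon)$, so (4) applies. The derivatives of $\log u_k$ and $\log w_k$ are bounded by fixed powers of $1/\varepsilon$. For $w_k$ this follows from the formula for $Q_1$ when $k=1$, and from the preceding step when $k>1$, since then $1-Q_k$ is negligible. The terms $\eta$ are thus negligible, uniformly in $k$.

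The function $\log(E(u)/(\varepsilon\lambda u))$ is analytic, even and zero at $u=0$. Hence

$$\log u_{k+1}=\log(\lambda u_k)+O_*(x_k(z)^2)+\text{negligible}.$$

We have $\sum_{k<n}x_k(z)^2=O(\varepsilon^2)$, and there are $O(\varepsilon^{-2})$ negligible terms. The accumulated error is $O_*(\varepsilon^2)$, which closes the induction. One more application of (4) gives (10).

The last assertion follows from (9), because $xE'(x)/E(x)\asymp1$ for $0<x\le C_1$. ∎

**Lemma 5.** *Let $Q=q(m)$ be a graph in $\bar\Omega$ over part of $[\tau/4,3\tau/4]$, with $0\le\dot q\le3/2$ and $|\ddot q|\le1$, where dots denote $d/dm$. The coordinates $\alpha,\beta$ of its image are $O(e^{-c/\varepsilon^2})$ and satisfy*

$$\dot\alpha\asymp-\alpha/\varepsilon^2,\qquad\dot\beta\asymp\beta/\varepsilon^2,\qquad\ddot\alpha\asymp\alpha/\varepsilon^4,\qquad\ddot\beta\asymp\beta/\varepsilon^4 .\tag{11}$$

*The ratio $\beta/\alpha$ is exponentially small for $m\le0.4\tau$, and $\alpha/\beta$ is exponentially small for $m\ge0.6\tau$.*

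*Proof.* By (1), $\alpha=\Phi(-u)-\Phi(-u-w)$ and $\beta=\Phi(v)+\Phi(-u-w)$. By the definitions and (8), the quantities $u,-v,\dot u,\dot v$ are all $\asymp1/\varepsilon$, and $\ddot u,\ddot v=O(1/\varepsilon)$.

Since $u+w$ exceeds both $u$ and $|v|$ by at least $c/\varepsilon$, the term $\Phi(-u-w)$ and its derivatives are exponentially smaller than $\Phi(-u)$ and $\Phi(v)$. Differentiating these two terms gives (11). The last claim follows from $|v|/u=(\tau-m)/m$. ∎

**Position of the windows: proof of (a).** By (9), $\log x_n$ increases with $\tau$ at a rate $\asymp\varepsilon^{-2}$. The window $W_n$ is defined by

$$\log E^{-1}(\varepsilon L^2)\le\log x_n\le\log E^{-1}(3\tau/4).$$

The two bounds are $-L+2\log L+O(1)$ and $O(1)$, and both have bounded $\tau$ derivatives. So $W_n$ is an interval, of length $\asymp\varepsilon^2L$ unless an end of the scan cuts it.

Since $x_n=\lambda x_{n-1}$, the next window $W_{n-1}$ begins where $\log x_n=2\log L+O(1)$. The gap between them has length $\asymp\varepsilon^2\log L$. Windows and gaps alternate along the whole scan, and (a) follows.

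**Invariant manifolds: proof of (b).** We use Hadamard's graph transform [13]. All $C^2$ norms include derivatives in $\tau$.

Consider graphs $Q=q(m)\ge m$ over $[\varepsilon^3,(1+\tau_2)/2]$ with $\|q-m\|_{C^2}\le\varepsilon$. Parametrize the part where $|v|\le L$ by $v$. By (5), its image covers the whole interval, $|dm'/dv|\ge\phi(L)/2$, and $Q'-m'$ is negligible. Powers of $1/\phi(L)$ do not affect negligibility. So the image contains a graph of the same class, with $q-m$ negligible. Changing $q$ by $\Delta$ changes $w$ at fixed $v$ by $O(\Delta/\varepsilon)$, and $w$ enters (5) only through $\eta$. The transform is thus a contraction in the supremum norm. Let $\Gamma^u$ be its fixed graph.

Next consider graphs $m=\psi(Q)$ over $[\tau-\varepsilon^{1/3},1]$ with $\|\psi-\tau\|_{C^2}\le\sqrt\varepsilon$. Formulas (1) and (5) remain valid where these graphs leave $\Omega$. Let $p_*$ solve $p=\psi(p)$. By (5) and the implicit function theorem, the equation $m'=\psi(Q')$ has a solution $v=-\Phi^{-1}(p_*)+\text{negligible}$. Since

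$$m=\tau+\varepsilon v\sqrt{Q-am^2},$$

this preimage is a graph with $\|\psi-\tau\|_{C^2}=O(\varepsilon)$. The same formula shows that the transform contracts the supremum norm by a factor $O(\varepsilon)$. Let $\Gamma^s$ be its fixed graph.

The two graphs meet at exactly one point F. There $v=O(1)$, so $T(\mathrm F)$ lies on both graphs, and F is fixed. By Lemma 3, one multiplier has modulus $\asymp1/\varepsilon$ and the determinant is exponentially small. So F is a dissipative saddle.

The map $T$ contracts $\Gamma^s$, since $v$ is constant on it up to a negligible term. The inverse branch on $\Gamma^u$ reaches the region $v=O(1)$ in two steps and contracts there. The graphs are therefore pieces of the stable and unstable manifolds of F. In particular they are smooth, jointly with $\tau$, and they inherit the derivative bounds.

For small $m$ on $\Gamma^u$ we have $u\asymp\sqrt m/\varepsilon$. So $\Gamma^u\cap U$ contains an arc on which $E(u)$ runs from $\tau/2$ to $(1+\tau)/2$. By (4), its image crosses $\Gamma^s$ near $(\tau,1)$. The image is tangent to the cone and $\Gamma^s$ is almost vertical, so the crossing is transverse. This proves (b).

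**Tangencies: proof of (c).** Every gap contains the interval on which $3\tau/4<X_n\le(1+\tau)/2$. For these parameters and $z\in\bar B$ put

$$H(z,\tau)=m_{n+1}-\psi(Q_{n+1}),$$

where $\psi$ describes $\Gamma^s$. Then $H=0$ means $T^{n+1}z\in\Gamma^s$. By Lemma 4, $H_\alpha,H_\beta,H_\tau\asymp\varepsilon^{-2}$, and the second derivatives of $H$ are $O(\varepsilon^{-4})$.

The arc of $\Gamma^u$ over $[\tau/3,2\tau/3]$ is mapped into $B$. On it define $G(m,\tau)=H(T(m,q(m)),\tau)$. By Lemma 5,

$$\ddot G\ge c\varepsilon^{-6}(\alpha+\beta)-C\varepsilon^{-8}(\alpha+\beta)^2>0,$$

because $\alpha+\beta$ is exponentially small. The same lemma shows that $\dot G=H_\alpha\dot\alpha+H_\beta\dot\beta$ is negative at $\tau/3$ and positive at $2\tau/3$. So $G$ has a unique minimum, which is interior and nondegenerate.

By (10), the minimum value is $X_n-\tau+O(\varepsilon)$. This changes sign on the parameter interval, so it vanishes at some $\tau$. There the image of the arc under $T^{n+2}$ is quadratically tangent to $\Gamma^s$. The splitting speed is

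$$\partial_\tau G=H_\tau+O(e^{-c/\varepsilon^2})>0.$$

The tangency is generic and F is dissipative. Results 2 and 3 above complete the proof of (c).

**Cycles and spines: first part of (d).** Let $\tau\in W_n$ and $z\in\bar B$. By Lemma 4 and the choice of $\delta$,

$$0.9X_n\le m_{n+1}\le1.1X_n.$$

Hence $T^{n+1}z\in P$ and $T^{n+2}z\in B$. On $\bar B$ we have $\|DT^{n+1}\|=O(\varepsilon^{-2})$. At $T^{n+1}z$, equation (1) gives $\|DT\|=O(\phi(L)/\varepsilon)$. Since $\varepsilon^{-3}\phi(L)\to0$, the map $T^{n+2}$ is a contraction of the convex set $\bar B$.

Its fixed point has minimal period $n+2$, because the intermediate iterates have $m<\tau$. Formula (3) follows from (2), using $\log x_n=O(L)$ and $-\log\Phi(-v)=v^2/2+O(\log v)$.

Let $\alpha,\beta$ be the coordinates of this fixed point. Their derivatives with respect to $Q_{n+1}$ are $O((\alpha+\beta)/\varepsilon^2)$. The chain rule and Lemma 4 give

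$$\mathrm{tr}\,M=\frac{\partial m_{n+1}}{\partial\alpha}\,\dot\alpha+\frac{\partial m_{n+1}}{\partial\beta}\,\dot\beta+O\big(e^{-c/\varepsilon^2}(\alpha+\beta)\big),$$

where the dots refer to the horizontal line through $T^{n+1}z$. By Lemma 5, the trace is negative when $X_n=\tau/3$ and positive when $X_n=2\tau/3$. It vanishes in between.

**Global attraction: second part of (d).** It remains to show that almost every orbit with $m>0$ enters $B$. We have

$$m'=\int_0^w\phi(x-u)(1-e^{-2xu})\,dx .$$

Keep only $0\le x\le1$. If $u<1$, this gives $m'\ge cu$, and so $m'\ge2m$ and $u'\ge2u$. If $u\ge1$, it gives $m'\ge m_*:=c\,\phi(u_{\max})$. Every orbit therefore enters, and stays in, the compact set $\Sigma\cap\{m\ge m_*\}$.

Let $\Lambda$ consist of the points of this set whose orbits never enter $B$. It is compact, forward invariant and contained in $U\cup V$. By Lemma 1, it suffices to show that $\Lambda$ has zero area.

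Measure cone vectors by $\|dz\|=|dm|/\min(m,s)$. At a point with $u\ge1$, (7) shows that one step multiplies this norm by a factor $\asymp\phi(\xi)/\min(m',s')$, where $s'\le\varepsilon$. On $\Lambda$ there are three such cases.

1. If $|\xi|\le\sqrt L$, the factor is at least $c\varepsilon^{-1/2}$.
2. If $\xi=v>\sqrt L$, then $m'\le\Phi(-v)\le\phi(v)/v$. The factor is at least $cv$.
3. If $\xi=u>\sqrt L$ or $\xi=v<-\sqrt L$, then (6) and $Tz\notin B$ give $\delta\varepsilon^2\le1-m'\le3\phi(\xi)/\sqrt L$. The factor is at least $c\varepsilon\sqrt L$. Since $m'$ is close to one, the next step is in case 2 with $v\ge c/\varepsilon$. The two steps together give at least $c\sqrt L$.

The remaining steps form maximal runs with $u<1$. Since $m$ at least doubles at each such step, these runs have bounded length on $\Lambda$. By (4), (8) and the bound on $dw$ in Lemma 3,

$$d\log m'=\Big(\frac{uE'(u)}{E(u)}+O(ue^{-c/\varepsilon^2})\Big)d\log u,\qquad |d\log u|\ge\Big(1-\frac{3m}{4Q}\Big)|d\log m| .$$

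Here $uE'(u)/E(u)\ge e^{-u^2/2}$, so the first step of a run has factor at least $c$. In later steps $Q\ge1/2$ and $m\le\varepsilon u$, so the factor is at least $e^{-Cu}$. The values of $u$ in a run sum to at most two. The whole run thus has factor at least $c$.

Every run is followed by one or two steps with total factor at least $c\sqrt L$. For small $\varepsilon$, cone vectors therefore grow at a uniform exponential rate on $\Lambda$. By compactness, there is an iterate $f=T^k$ which, on a neighbourhood of $\Lambda$, preserves the cone, at least doubles $|dm|$, and has $|\det Df|\le1$.

We finish with a standard distortion argument (compare [17]), in which constants may depend on all the parameters. If $\tilde q$ is the image under $f$ of a graph $q$ tangent to the cone, then

$$\frac{d^2\tilde q}{d\tilde m^2}=\frac{\det Df\;\ddot q+O(1)}{(d\tilde m/dm)^3}.$$

So images of horizontal segments have bounded curvature while they stay near $\Lambda$. Their widths grow geometrically, so the iterates have bounded distortion on them.

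Suppose that $\Lambda$ has positive area. It then has a density point $z$ on some horizontal segment. For each $j$, take the subsegment around $z$ whose image under $f^j$ is a graph of a fixed small width, centred at $f^jz$. These subsegments shrink to $z$. By bounded distortion, the proportion of $\Lambda$ in their images tends to one.

A subsequence of the images converges in $C^1$ to a graph that is tangent to the cone and contained in $\Lambda$. The width of this graph at least doubles under every iterate of $f$, which is impossible in $\Omega$. This completes the proof of Theorem 1. ∎

**Finite connectivity.** The orbits above pass through very small activities, where the Gaussian approximation needs justification. For independent, identically distributed initial neurons, the inputs of a neuron become independent as $N\to\infty$ at fixed $K$ and $t$ [2]. The exact flow is the polynomial map

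$$T_K(m,Q)=\big(\langle F_\theta(h)\rangle,\langle F_\theta(h)^2\rangle\big).$$

Here $h$ is a sum of $K$ independent variables, equal to $\pm1$ with probabilities $(Q\pm J_0m)/2$ and to zero otherwise.

**Theorem 2.** *Fix $b\ge1/\varepsilon_0$, and let $W_n$ be the windows of the scan $a=0$, $\varepsilon=\tau/b$. Put $\theta=b\sqrt K$ and $J_0=b/(\tau\sqrt K)$. For all sufficiently large $K$, the map $T_K$ has a horseshoe for every $\tau\in[\tau_1,\tau_2]$, and an attracting cycle of period $n+2$ for $\tau\in W_n$. All conclusions of Theorem 1(c) hold for $T_K$.*

*Proof.* Put $g=b/\tau$. For $f=F_\theta$ or $f=F_\theta^2$, Fourier inversion gives

$$\langle f(h)\rangle=\frac1{2\pi}\int_{-\pi\sqrt K}^{\pi\sqrt K}\Big[\frac1{\sqrt K}\sum_jf(j)e^{-ijy/\sqrt K}\Big]\chi\Big(\frac y{\sqrt K}\Big)^Kdy,$$

where $\chi(t)=1-Q(1-\cos t)+igmK^{-1/2}\sin t$. The bracket is a convergent Riemann sum, bounded by $2b+1$. The last factor tends to $e^{igmy-Qy^2/2}$.

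Let $(m,Q,g)$ range over a small complex neighbourhood of a compact subset of $\Omega\times(0,\infty)$. There $\mathrm{Re}\,Q-|Q|^2$ is bounded below, and for $0\le x\le2$,

$$|1-Qx|^2\le1-2x(\mathrm{Re}\,Q-|Q|^2).$$

Hence $|\chi(y/\sqrt K)|^K\le e^{-cy^2+C|y|}$, with constants depending on the neighbourhood.

By dominated convergence, $T_K$ tends uniformly on this neighbourhood to the map (1) with $a=0$. By Cauchy's estimates, all derivatives in $(m,Q,g)$ converge as well. In particular, for large $K$, $T_K$ is an embedding near any given compact subset of $\Omega$. Transverse homoclinic points, attracting cycles and generic tangencies persist under such perturbations of the family. Results 1–3 then apply. ∎

## 3. Damage spreading

Consider two replicas with the same synapses and the same macroscopic trajectory. As in [5], their fields $h^1,h^2$ are taken jointly Gaussian, each with mean $\mu(t)$ and variance $\sigma(t)$. The distance $d(t)=\langle(h^1-h^2)^2\rangle$ obeys

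$$d(t+1)=K\big\langle(F_\theta(h^1)-F_\theta(h^2))^2\big\rangle .\tag{12}$$

Put $r=d/(2\sigma)$, so that $1-r$ is the correlation coefficient of the fields. We assume $0<r(0)\le1$. In this section $K\ge1$, $\theta>0$ and $J_0\in(0,1)$ are arbitrary, and so is the initial state in $\Omega$.

**Theorem 3.** *Let $\kappa=0.9/\cos(\pi/10)<0.95$.*

*(a) Any two solutions of (12) along the same macroscopic trajectory satisfy*

$$\Big|\log\frac{d(t)}{\tilde d(t)}\Big|\le\kappa^t\,\Big|\log\frac{d(0)}{\tilde d(0)}\Big| .$$

*This remains true for every measurable transfer function with values in $\{-1,0,1\}$ that is not almost everywhere constant.*

*(b) There is $d_*>0$, depending only on $K,\theta,J_0$, such that $d(t)\ge d_*\,r(0)^{\kappa^t}$ for $t\ge1$. Small damage thus reaches a fixed size in $O(\log\log(1/r(0)))$ steps.*

*(c) There is a continuous function $D>0$ on $\Omega$ such that $d(t)-D(m(t),Q(t))\to0$ for all initial conditions.*

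*Proof.* Fix $\mu$ and $\sigma$, and let $f(Z)=F_\theta(\mu+\sqrt\sigma Z)$ with $Z$ standard normal. Let $f_k$ be its coefficients in the orthonormal Hermite basis. The usual expansion of a Gaussian correlation (see e.g. [18]) gives

$$\Psi(r):=\tfrac12\big\langle(F_\theta(h^1)-F_\theta(h^2))^2\big\rangle=\sum_{k\ge1}f_k^2\big(1-(1-r)^k\big).$$

So $\Psi$ is positive, increasing and concave on $(0,1]$, with $\Psi(1)=Q'-m'^2$. Equation (12) becomes

$$r'=\frac{\Psi(r)}{Q'-am'^2},\tag{13}$$

and it preserves $(0,1]$.

We now use the subadditivity of rotation sensitivity, due to Kindler, Kirshner and O'Donnell [19]. Write $r=1-\cos\gamma$ with $0<\gamma\le\pi/2$. With $\tilde Z$ an independent copy of $Z$, put

$$Z_j=Z\cos(j\gamma/5)+\tilde Z\sin(j\gamma/5),\qquad j=0,\dots,5 .$$

For $x\in\{0,\pm1,\pm2\}$ one has $|x|\le x^2\le2|x|$. The triangle inequality then gives

$$(f(Z_5)-f(Z_0))^2\le2\sum_{j=1}^5(f(Z_j)-f(Z_{j-1}))^2 .$$

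Averaging, we get $\Psi(r)\le10\,\Psi(\hat r)$, where $\hat r=1-\cos(\gamma/5)$.

The ratio $\hat r/r=\sin^2(\gamma/10)/\sin^2(\gamma/2)$ increases with $\gamma$, because $x\cot x$ decreases. It is therefore at most $1-\cos(\pi/10)$. By concavity,

$$\cos(\pi/10)\,r\,\frac{d\Psi}{dr}\le(r-\hat r)\frac{d\Psi}{dr}\le\Psi(r)-\Psi(\hat r)\le0.9\,\Psi(r).$$

Hence

$$0\le\frac{d\log\Psi}{d\log r}\le\kappa .\tag{14}$$

The denominator in (13) does not depend on $r$, so (a) follows. Only the set of values of the transfer function was used.

Integrating (14) and using Lemma 1, we find $r'\ge\Psi(1)r^\kappa\ge c_0r^\kappa$. Therefore

$$r(t)\ge c_1r(0)^{\kappa^t},\qquad c_1=c_0^{1/(1-\kappa)} .$$

Since $\sigma(t)\ge Kc_0$ for $t\ge1$, this proves (b).

For (c) we use the injectivity of $T$. For $z\in T^k\Sigma$, let $R_k(z)$ be the value of $r$ obtained after $k$ steps from the state $T^{-k}z$, starting with $r=1$. This function is continuous and takes values in $[c_1,1]$. By (a),

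$$|\log R_{k+j}-\log R_k|\le\kappa^k|\log c_1|\quad\text{on }T^{k+j}\Sigma .$$

So $R_k$ converges uniformly on the compact set $A=\bigcap_kT^k\Sigma$. Extend the limit to a positive continuous function $R$ on $\Omega$.

Every trajectory $z(t)$ approaches $A$. For $t\ge k+2$, part (a) gives

$$|\log r(t)-\log R_k(z(t))|\le\kappa^k|\log r(t-k)| .$$

It follows that $\limsup_t|\log r(t)-\log R(z(t))|\le2\kappa^k|\log c_1|$ for every $k$. This proves (c), with $D=2\sigma R$. ∎

In particular, if the macroscopic orbit tends to a cycle of period $p$, then $d(t)$ tends to a positive $p$-periodic sequence that does not depend on the initial damage. By Theorem 1(d), this happens for almost every initial state in each window $W_n$.

The hypothesis $J_0<1$ cannot be dropped. For $J_0=1$ and $\theta>K$, inequality (6) gives $1-m'\le3\Phi(-c/\sqrt{1-m})$ near the corner $(1,1)$. The corner then attracts, and $d\le2\sigma\to0$.

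## 4. Conclusions

At large connectivity, the parameter range considered splits into wide windows and narrow gaps. In each window a single cycle, with period given by (3), attracts almost every state of positive overlap, although a horseshoe is always present. The gaps occupy a vanishing fraction of the range. Each of them contains strange attractors on a set of positive measure, as well as parameters with infinitely many stable cycles. These attractors and cycles also occur in the exact dynamics at finite $K$. In the Gaussian two-replica equations, at any connectivity, damage spreads and its initial size is forgotten at a universal rate.

Three questions remain open. We have not computed $\varepsilon_0$, so Theorem 1 makes no claim at the value $K=10$ used in [5]. The strange attractors obtained are small ones of high period, and we do not identify them with the large attractor pictured there. Finally, parameters with stable cycles are dense in the intervals of Theorem 1(c), but we have not proved that they are dense in the whole of each gap.
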